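\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Wb}{\mathbb{W}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
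\title[Higher Green's Functions at Non-CM Points]{Higher Green's Functions at Non-CM Points and Derivatives of Hecke Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an $\ell$-adic analogue of the factorization formula of Gross, Kohnen and Zagier in which one of the two points has no complex multiplication. The logarithms of primes are replaced by the values at Frobenius elements of a first order Galois deformation. For even $k$ and over totally real fields, this evaluates the $\ell$-adic higher Green's function by a finite sum. For $k=2$ and over $\Q$, it expresses rational combinations of the derivatives $a_p'(2)$ in the Hida family of a non-CM elliptic curve as explicit power series in its Tate parameter.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two elliptic curves with complex multiplication by different fields become isomorphic modulo finitely many primes. Gross and Zagier found these primes, with multiplicities, by factoring the norm of $j(z_1)-j(z_2)$ \cite{GZ85}. The function $2\log|j(z_1)-j(z_2)|$ is the case $k=1$ of the higher Green's functions $G_k$. They conjectured in \cite{GZ86} that the CM values of $G_k|T$ are algebraic multiples of logarithms of algebraic numbers whenever the Hecke operator $T$ kills the cusp forms of weight $2k$.

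For averages over CM points of coprime fundamental discriminants, this was proved in \cite{GKZ} when $k$ is odd. The result has the shape
\begin{equation}\label{eq:shape}
\text{value of }G_k|T=\sum_p(\text{weighted intersection number at }p)\cdot\log p .
\end{equation}
Li \cite{Li18} treated even $k$. There the primes are those of a real quadratic field, and a unit of that field appears as well. After work in \cite{Zhang,Mellit,Via,BEY}, the conjecture was settled in \cite{Li23,BLY}. Versions of \eqref{eq:shape} with $\ell$-adic values have been proved on Shimura curves by Daas \cite{Daas} for $k=1$ and by Bordignon and Hassan \cite{BH} in higher weight.

All these results need both points to be CM points. When $k=1$, formula \eqref{eq:shape} is the product formula, and it holds at any pair of distinct algebraic points. When $k\ge2$, the weights are Legendre polynomials evaluated on a pair of complex multiplications, so the right side has no meaning at other points. We show that an $\ell$-adic form of \eqref{eq:shape} nevertheless holds at points without complex multiplication. One has to read $\log p$ as the derivative of $p^s$, and replace it by the derivative of a Hecke eigenvalue.

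To state the results, let $Y$ be a modular curve over $\Q$ and put $r=k-1$. A \emph{CM cycle} is a finite sum $R=\sum n_w[w]\otimes x_w^r$, where $w$ is a CM point of $Y$ and $x_w$ is an endomorphism of trace zero of its elliptic curve. It is \emph{principal} if it is the image of a CM cycle under an operator $T$ as above. In that case it determines a meromorphic modular form $g_R$ of weight $2k$, with poles of order $k$ at the points $w$ (section \ref{sec:forms}).

Let $z$ be another point of $Y$, with elliptic curve $E$. Whenever $z$ meets some $w$ modulo a prime $\pf$, the endomorphism $x_w$ acts on the reduction of $E$. Adding the $n_wx_w^r$ with intersection multiplicities gives a vector
$$\partial_\pf=\partial_\pf(z,R)\in W:=(\Sym^{2r}V_\ell E)(-r),$$
which vanishes for almost all $\pf$ (see \eqref{eq:boundary}). Suppose that $k=2$, that $z$ and $R$ are defined over $\Q$, and that $p$ is a prime of good reduction with Frobenius endomorphism $\pi_p$. Then
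$$\partial_p=\mu_p\cdot(\pi_p-\overline{\pi}_p),\qquad \mu_p\in\Q .$$
From now on, $\log$ is the $\ell$-adic logarithm with $\log\ell=0$.

\begin{thma}\label{thm:A}
Let $R$ be a principal CM cycle over $\Q$ with $k=2$. Let $z\in Y(\Q)$, and suppose that $E$ is semistable with bad reduction at $\ell\ge5$. Let $g_R=\sum b(n)q^n$ be the expansion at the cusp $\ell$-adically close to $z$, and let $q_z$ be the Tate parameter. Let $\sum a_n(s)q^n$ be the Hida family through $E$, parametrized by the weight $s$. Then
$$\sum_{n>0}\frac{b(n)}{n^2}\,q_z^n=\sum_{p}\mu_p\,\bigl(2a_p'(2)-a_p(2)\log p\bigr).$$
\end{thma}

\begin{rmk}
Greenberg and Stevens \cite{GS} expressed $a_\ell'(2)$ in terms of $q_z$. Away from $\ell$, derivatives of Hecke eigenvalues are explicit in Eisenstein and CM families, and at certain points of weight one \cite{DLR}. We know of no earlier formula for them at a non-CM elliptic curve. Equation \eqref{eq:single} below is a case where a single derivative occurs.
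\end{rmk}

For general even $k$, the Hida family is replaced by a first order deformation of $\Sym^{r}V_\ell E$.

\begin{thma}[see Theorems \ref{thm:tate} and \ref{thm:real}]\label{thm:B}
Let $k\ge2$ be even, let $F$ be totally real, and let $E/F$ have multiplicative reduction at the places above $\ell$. For each embedding $\sigma:F\to\overline{\Q}_\ell$ there is a canonical class $\kappa_\sigma\in H^1(F,W)\otimes\overline{\Q}_\ell$ with the following property. For every modular curve $Y$, every $z\in Y(F)$ with elliptic curve $E$, and every principal CM cycle $R$ over $\Q$,
$$\sum_{n>0}\frac{b(n)}{n^k}\,q_{\sigma(z)}^n=\sum_{\pf\nmid\ell}\bigl\langle\partial_\pf(z,R),\kappa_\sigma(\Frob_\pf)\bigr\rangle .$$
\end{thma}

Like $\log p$ in \eqref{eq:shape}, the class $\kappa_\sigma$ does not depend on the CM points. Theorem \ref{thm:real} also allows good ordinary reduction at $\ell$. In that form it applies to every non-CM elliptic curve over $\Q$, after a real extension of degree at most two (Remark \ref{rmk:all}). Both theorems come from a reciprocity law, Theorem \ref{thm:rec}, which holds for all $k\ge2$ and over all number fields.

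Here is a numerical example. On $Y_0(2)$, with Hauptmodul $t=(\eta(\tau)/\eta(2\tau))^{24}$, the two Heegner points of discriminant $-7$ support a principal cycle with
\begin{equation}\label{eq:g7}
\begin{split}
g_R&=243\,\frac{\eta(2\tau)^{16}}{\eta(\tau)^8}\cdot\frac{t(t-64)(t^2+152t+4096)}{(t^2+47t+4096)^2}\\
&=243\,(q+2q^2-15633q^3+\cdots).
\end{split}
\end{equation}
The curve $y^2+xy+y=x^3+x^2$ of conductor $15$ gives the point $t=-4096/15$. It meets the Heegner points at $2$ and $113$ only, with $\mu_2=-5$ and $\mu_{113}=-1/8$. For $\ell=5$, Theorem \ref{thm:A} reads
\begin{equation}\label{eq:15}
\begin{split}
243\Bigl(q_z+\frac{q_z^2}{2}-1737q_z^3+\cdots\Bigr)={}&-5\bigl(2a_2'(2)+\log2\bigr)\\
&-\tfrac14\bigl(a_{113}'(2)-\log113\bigr).
\end{split}
\end{equation}
We check this modulo $25$ in section \ref{sec:example}.

The proof starts from the extension of local systems underlying $G_k|T$, whose Hodge realization was studied by Mellit \cite{Mellit} and by Brown and Fonseca \cite{BF}. Its $\ell$-adic fibre at $z$ is a Galois cohomology class with values in $W(1)$. This class takes the place of the algebraic number in the conjecture of Gross and Zagier. We show that its ramification at $\pf$ is $\partial_\pf$, and that its component of weight zero at $\ell$ is the power series above. We then pair it with a deformation class and use global duality.

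Pairing geometric classes against deformations goes back to Flach \cite{Flach}. The use of deformations to obtain formulas of Gross--Zagier type is suggested by \cite{DPV,Daas}, where the representations have finite image. The parity of $k$ enters through the sign of complex conjugation on $W$. For even $k$, this sign and the vanishing of adjoint Selmer groups \cite{NT,AHTW} give exactly one deformation for each $\sigma$. This is why no analogue of the unit in \cite{Li18} remains. Our results are purely $\ell$-adic: we prove nothing about the real number $G_k|T$ at non-CM points.

Section \ref{sec:prelim} contains preliminaries, and section \ref{sec:class} constructs the class and computes its ramification. The main theorems are proved in section \ref{sec:green}, apart from the expansion at a cusp, which is carried out in section \ref{sec:cusp}.

\section{Preliminary Facts}\label{sec:prelim}

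Fix a prime $\ell$ and an integer $k=r+1\ge2$. Let $\chi$ be the $\ell$-adic cyclotomic character. Frobenius elements are arithmetic and correspond to uniformizers in local class field theory. Thus $\chi$ sends $u\in\Z_\ell^\times$ to $u^{-1}$. Global cohomology classes are understood to be unramified almost everywhere.

\subsection{CM Cycles}
For an elliptic curve $E$, put $V=V_\ell E$. Let $\af$ be the space of endomorphisms of $V$ of trace zero, with the form $(x,y)=\frac12\tr(xy)$. Then $W=(\Sym^{2r}V)(-r)$ is the largest irreducible quotient of $\Sym^r\af$ under $\mathrm{SL}(V)$. We write $x^r\in W$ for the image of $x^{\otimes r}$, and normalize the invariant pairing on $W$ by $\langle x^r,x^r\rangle=(x,x)^r$. For unit vectors $x,y$ one then has $\langle x^r,y^r\rangle=P_r((x,y))$, with $P_r$ the Legendre polynomial.

Let $\Kc\subset\mathrm{GL}_2(\widehat\Z)$ be an open subgroup of level $N$ which contains $-1$ and has surjective determinant. Let $Y$ be the associated moduli stack over $\Q$, so that $Y(\C)=[\Gamma\backslash\Hb]$. The spaces $W$ form a local system $\Wb$ on $Y$. Cohomology on $Y$ can be computed on a fine modular curve above it by taking invariants. An isogeny identifies the spaces $\af$ by conjugation, and Hecke correspondences act on $\Wb$ in this way.

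A \emph{CM cycle} is a finite sum
$$R=\sum_w n_w[w]\otimes x_w^r,\qquad n_w\in\Q,$$
over non-isomorphic CM points $w\in Y(\overline\Q)$, where $x_w\in\mathrm{End}(E_w)\otimes\Q$ is non-zero of trace zero. We view $R$ as a section of $\Wb$ over its support $Z$. We write $\delta_w$ for the eigenvalue of $x_w$ on $\mathrm{Lie}\,E_w$.

Fix a number field $L_0$ \emph{unramified at the primes dividing $N$}. We call $R$ \emph{principal over $L_0$} if $R=TR_0$, where $R_0$ is a CM cycle fixed by $G_{L_0}$ and $T$ is a rational combination of Hecke correspondences which kills $S_{2k}(\Gamma)$. For $N=1$, this includes the operators defining the functions $G_{k,f}$ of \cite{Li18}.

\subsection{Meromorphic Modular Forms}\label{sec:forms}
Let $\Wc$ be the de Rham realization of $\Wb$. Over $\Hb$, we identify the complexification of $\af$ with the polynomials in $X$ of degree at most two, so that $(x,x)$ is the discriminant. The sign is fixed by letting $X-\tau$ act on $\mathrm{Lie}\,E_\tau$ as $1$. The flat sections of $\Wc$ are then the polynomials of degree at most $2r$, and $\Fil^j\Wc$ consists of the multiples of $(X-\tau)^{r+j}$. At a point $\tau_w$ above $w$ we have
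$$x_w=\delta_w\frac{(X-\tau_w)(X-\overline\tau_w)}{\tau_w-\overline\tau_w}.$$

Put $\theta=q\,d/dq$ and
\begin{equation}\label{eq:eps}
\varepsilon_j=(-2\pi i)^j\frac{r!}{(r+j)!}(X-\tau)^{r+j},\qquad\text{so that}\quad\nabla_\theta\varepsilon_j=\varepsilon_{j-1}.
\end{equation}
Here $|j|\le r$ and $\varepsilon_{-r-1}=0$. On the Tate curve, $X-\tau$ is the endomorphism equal to $1$ on the horizontal line of $H_1^{\dR}$ and to $-1$ on $\Fil^0H_1^{\dR}$. Hence the $\varepsilon_j$ are defined over $\Q((q))$. It follows that
\begin{equation}\label{eq:omega}
g\longmapsto\omega_g=(-1)^rg\,\varepsilon_r\frac{dq}{q}=(2\pi i)^k\frac{r!}{(2r)!}\,g(\tau)(X-\tau)^{2r}d\tau
\end{equation}
identifies forms of weight $2k$ with sections of $\Fil^r\Wc\otimes\Omega^1$, over $\Q$. We let Hecke correspondences act on forms through \eqref{eq:omega}.

\begin{lemma}\label{lem:res}
A pole of $g$ at $\tau_w$ of order at most $k$ is determined by the residue of $\omega_g$. This residue is $x_w^r$ exactly when
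\begin{equation}\label{eq:polar}
g(\tau)=(-1)^rr!\,\delta_w^r\Bigl(\frac{\tau_w-\overline\tau_w}{2\pi i(\tau-\tau_w)(\tau-\overline\tau_w)}\Bigr)^k+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $u=(\tau-\tau_w)/(\tau-\overline\tau_w)$, and write $g$ as the displayed term times a power series $\phi(u)$. Then
$$\omega_g=\frac{(-1)^r\delta_w^r}{\binom{2r}{r}(\tau_w-\overline\tau_w)^r}\,\bigl((X-\tau_w)-u(X-\overline\tau_w)\bigr)^{2r}\phi(u)\frac{du}{u^{k}}.$$
The residues for $\phi=1,u,\dots,u^r$ are linearly independent, and the first is $x_w^r$.
\end{proof}

Let $R=TR_0$ be principal. Poincar\'e series give a form $g_0$, vanishing at the cusps and with poles of order at most $k$, such that $\omega_{g_0}$ has residue $R_0$. These are linear conditions defined over $L_0$, so $g_0$ can be chosen over $L_0$. It is unique up to $S_{2k}(\Gamma)$, and we put
$$g_R=Tg_0 .$$
The residue of $\omega_{g_R}$ is $R$. The proof of Theorem \ref{thm:tate} will show that $g_R$ depends only on $R$.

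\subsection{Local Galois Cohomology}
Let $E$ be defined over a number field $L$. We call a place $v\mid\ell$ \emph{ordinary} if the reduction of $E$ is potentially multiplicative or potentially good ordinary. There is then a unique $G_{L_v}$-stable line $V^+\subset V$ such that the character $\psi$ on $V/V^+$ is potentially unramified.

Choose $e\in\af$ acting as $1$ on $V^+$. The weights of $e$ define a Galois stable filtration of $W$, independent of this choice, with graded pieces
$$\mathrm{gr}^iW=\psi^{-2i}(i),\qquad|i|\le r .$$
Let $W^+$ be the subrepresentation with pieces $i\ge0$. Let $\pr:W^+\to\Q_\ell$ be the projection to $\mathrm{gr}^0$ with $\pr(e^r)=1$. Then
\begin{equation}\label{eq:pr}
\langle a,b\rangle=\pr(a)\pr(b)\qquad(a,b\in W^+).
\end{equation}
Since $H^0(L_v,W/W^+)=0$, the group $H^1(L_v,W^+)$ injects into $H^1(L_v,W)$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
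\item Let $\pf\nmid\ell$. Every class in $H^1(L_\pf,W)$ is unramified. Cup product with the Kummer class of a uniformizer is an isomorphism $H^0(L_\pf,W)\to H^1(L_\pf,W(1))$. Both groups vanish if the reduction is potentially multiplicative.
\item For $v\mid\ell$ we have $H^1_g(L_v,W)=H^1_f(L_v,W)$.
\item If the reduction at $v\mid\ell$ is potentially good ordinary, every class in $H^1_g(L_v,W(1))$ lifts uniquely to $H^1(L_v,W^+(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a place of potentially good reduction, $W(1)$ is pure of weight $-2$. At the other places, the kernel of monodromy on $W$ is $\Q_\ell(r)$, with $r\ge1$. So $H^0(L_\pf,W(1))=0$ for $\pf\nmid\ell$, and $D_{\mathrm{cris}}(W(1))^{\varphi=1}=0$ for $v\mid\ell$.

For $\pf\nmid\ell$, local duality and the Euler characteristic formula now show that $H^1(L_\pf,W)$ and $H^1(L_\pf,W(1))$ have the same dimension as $H^0(L_\pf,W)$. So does the unramified subgroup of $H^1(L_\pf,W)$. The cup product is injective, as one sees on inertia. This proves (1).

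Part (2) holds because $H^1_g/H^1_f$ is dual to $D_{\mathrm{cris}}(W(1))^{\varphi=1}$ \cite{BK}. For (3), let $M=\psi^{2i}(1-i)$ with $1\le i\le r$ be a graded piece of $(W/W^+)(1)$. By \cite{BK},
$$\dim H^1_g(M)=\dim D_{\dR}(M)/\Fil^0+\dim H^0(M)+\dim D_{\mathrm{cris}}(\mathrm{gr}^iW)^{\varphi=1}.$$
The first term vanishes since $1-i\le0$, and the second by purity. The third vanishes since the ratio of the Frobenius eigenvalues of an ordinary curve is not a root of unity. Hence $H^0$ and $H^1_g$ of $(W/W^+)(1)$ are zero.
\end{proof}

\section{The Green Class and Its Factorization}\label{sec:class}

Let $R=TR_0$ be principal over $L_0$, with support $Z$. We normalize \'etale residues so that the Kummer class of a local coordinate has residue $1$.

\subsection{Construction}
\begin{prop}\label{prop:class}
There is a unique class $c_R\in H^1(Y_{L_0}\setminus Z,\Wb(1))$ with residue $R$. The associated extension
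\begin{equation}\label{eq:ext}
0\to\Wb(1)\to\Eb\to\Q_\ell\to0
\end{equation}
is a de Rham local system at every place above $\ell$.
\end{prop}

\begin{proof}
Write $\overline Y=Y_{\overline\Q}$. As $\Wb$ has no geometric invariants, the group in question is $H^1(\overline Y\setminus Z,\Wb(1))^{G_{L_0}}$. The kernel of the residue map is $H^1(\overline Y,\Wb(1))$. It has weights $-1$ and $2r$, hence no invariants. This gives uniqueness.

On the compactified curve, $H^2$ of the direct image of $\Wb$ vanishes. So there is a geometric class $c_0$ with residue $R_0$ and without residues at the cusps. For $\gamma\in G_{L_0}$, the class $\gamma c_0-c_0$ is parabolic. By the Eichler--Shimura isomorphism, $T$ kills parabolic cohomology. Thus $c_R=Tc_0$ is Galois invariant, and its residue is $R$.

We may assume $R\neq0$. The fibre $\Eb_z$ is the preimage of $\Q_\ell c_R$ in the relative cohomology group $H^1(\overline Y\setminus Z,z;\Wb(1))$. That group is cohomology with partial compact support of a de Rham local system, so it is de Rham \cite{LLZ}. By the rigidity theorem of \cite{LZ}, a local system on a connected smooth variety is de Rham once one fibre is.
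\end{proof}

Let $L\supset L_0$ be a number field and $z\in Y(L)\setminus Z$, with elliptic curve $E$. Pulling back gives
$$c_R(z)\in H^1(L,W(1)),$$
and this class lies in $H^1_g$ at the places above $\ell$.

\subsection{Intersection Numbers}
Let $\Yc$ be the base change to $\Oc_{L_0}$ of the stack of elliptic curves with a Drinfeld $\Gamma(N)$-structure. If $Y=Y_0(N)$, one may use $\Gamma_0(N)$-structures instead. In both cases $\Yc$ is regular, and finite flat over the stack of elliptic curves. This follows from \cite[Theorem 5.1.1]{KM} and our assumption on $L_0$.

Let $\pf\nmid\ell$ be a prime of $L$. If $E$ has potentially multiplicative reduction there, put $\partial_\pf=0$. Otherwise, lift $z$ to an integral point of $\Yc$ over a finite extension of $L_\pf$. Let $A$ be the strict henselization of $\Yc$ at its reduction. The ring $A$ is factorial, and $\Wb$ is constant on $\mathrm{Spec}\,A$ with fibre $W$. Let $f_1,\dots,f_m\in A$ be equations for the branches of the closure of the preimage of $Z$. On the $i$th branch, $R$ is a constant vector $R_i\in W$. We define
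\begin{equation}\label{eq:boundary}
\partial_\pf=\partial_\pf(z,R)=\sum_i\ord_\pf(f_i(z))\,R_i .
\end{equation}

For $\pf\nmid N$ the model is smooth, and \eqref{eq:boundary} becomes
$$\partial_\pf=\sum_wn_w\sum_\varphi m(\varphi)\,(\varphi^{-1}x_w\varphi)^r .$$
Here $\varphi$ runs over the isomorphisms between the reductions of $z$ and $w$, modulo $\mathrm{Aut}(w)$. The number $m(\varphi)\in\Q_{>0}$ is the valuation of the difference of the two deformation parameters.

\begin{prop}\label{prop:fac}
For every $\pf\nmid\ell$, the vector $\partial_\pf$ is fixed by $G_{L_\pf}$. The restriction of $c_R(z)$ to $L_\pf$ is the cup product of $\partial_\pf$ with the Kummer class of a uniformizer.
\end{prop}

\begin{proof}
By Lemma \ref{lem:local}(1), we may assume that the reduction is potentially good, and it suffices to compute $c_R(z)$ on an open subgroup of inertia. Let $p$ be the residue characteristic.

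Let $C$ be a component of the special fibre of an \'etale neighbourhood of the reduction of $z$. The residue of $c_R$ along $C$ is a section of $\Wb$ on a dense open subset of $C$. The $j$-invariant is not constant on $C$. By Igusa's theorem, the geometric monodromy on $C$ is therefore open in $\mathrm{SL}_2(\Z_\ell)$. As $r\ge1$, the residue vanishes.

The group $A^\times$ is $\ell$-divisible and $A$ is factorial. Hence the Kummer classes of the prime factors of $pf_1\cdots f_m$ form a basis of $H^1(A[1/pf_1\cdots f_m],\Q_\ell(1))$. The coordinates of a class in this basis are its residues. So $c_R$ restricts to $\sum_i[f_i]\cup R_i$, where $[f_i]$ is the Kummer class. Pulling back along $z$ proves the claim.
\end{proof}

In particular, $\partial_\pf$ does not depend on the choices made.

\section{Higher Green's Function}\label{sec:green}

\subsection{Definition}
The complex function $G_k|T$ is obtained from the Hodge realization of \eqref{eq:ext} by projecting to the line of type $(0,0)$ in $W$ \cite{Mellit,BF}. At an ordinary place $v\mid\ell$ we use $\mathrm{gr}^0W$ instead, as in the theory of $\ell$-adic heights \cite{Nek}. Lift $c_R(z)$ to $H^1(L_v,W^+(1))$, and let
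$$u_v\in H^1(L_v,\Q_\ell(1))=L_v^\times\,\widehat\otimes\,\Q_\ell$$
be its image under $\pr$. The \emph{$\ell$-adic higher Green's function} is
$$G_{R,v}(z)=\log u_v\in L_v .$$

If the reduction is potentially good, the lift exists and is unique by Lemma \ref{lem:local}(3). If it is potentially multiplicative, the lift exists by the next theorem. In that case $H^0(L_v,(W/W^+)(1))$ is a line, and changing the lift changes $u_v$ by an arbitrary multiple of the class of the Tate parameter. We choose the lift with $\ord_v(u_v)=0$.

\begin{thm}\label{thm:tate}
Suppose that $E$ has potentially multiplicative reduction at $v\mid\ell$. Over $\overline L_v$, write $z$ as the specialization at $q^{1/N}=q_z^{1/N}$ of the Tate curve with a level structure. Let $\sum b(n)q^n$, with $n\in\frac1N\Z_{>0}$, be the corresponding expansion of $g_R$. Then $c_R(z)$ lifts to $H^1(L_v,W^+(1))$, and
$$G_{R,v}(z)=\sum_{n>0}\frac{b(n)}{n^k}\,q_z^n .$$
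\end{thm}

The proof is given in section \ref{sec:cusp}.

\subsection{Main Theorems and Proofs}
Assume that every $v\mid\ell$ is ordinary. We call $\kappa\in H^1(L,W)$ \emph{ordinary} if it lies in $H^1(L_v,W^+)$ for all $v\mid\ell$. Applying $\pr$ and local class field theory then gives homomorphisms
$$\lambda_v=\lambda_v(\kappa):L_v^\times\to\Q_\ell .$$
For $\pf\nmid\ell$, the vector $\partial_\pf$ is invariant. So $\langle\partial_\pf,\kappa(\cdot)\rangle$ is a homomorphism $G_{L_\pf}\to\Q_\ell$. It is necessarily unramified, and it depends only on the class of $\kappa$.

\begin{thm}\label{thm:rec}
For every $k\ge2$ and every ordinary class $\kappa$,
$$\sum_{v\mid\ell}\lambda_v(u_v)+\sum_{\pf\nmid\ell}\langle\partial_\pf,\kappa(\Frob_\pf)\rangle=0 .$$
\end{thm}

\begin{proof}
The local invariants of $c_R(z)\cup\kappa\in H^2(L,\Q_\ell(1))$ add up to zero, and those at infinity vanish. At any finite place, the cup product of the Kummer class of $a$ with a homomorphism $\lambda$ has invariant $\pm\lambda(a)$. The sign is the same at all places. With this sign, the invariant at $\pf\nmid\ell$ is $\langle\partial_\pf,\kappa(\Frob_\pf)\rangle$ by Proposition \ref{prop:fac}. At $v\mid\ell$ both classes come from $W^+$, so the invariant is $\lambda_v(u_v)$ by \eqref{eq:pr}.
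\end{proof}

\begin{rmk}
Suppose that $E$ has a complex multiplication $y$ of trace zero, defined over $L$. Then $\kappa=(\log\chi)\,y^r$ is ordinary, and the second sum is $\sum\langle\partial_\pf,y^r\rangle\log\mathrm{N}\pf$. Its coefficients are sums of Legendre polynomials, so we recover the shape of \eqref{eq:shape}.
\end{rmk}

To isolate one value of the Green's function we need enough ordinary classes. We use the following result. If $E$ is a non-CM elliptic curve over a totally real field $F$ and $r$ is odd, then
\begin{equation}\label{eq:selmer}
H^1_f(F,W)=0 .
\end{equation}
This is a consequence of \cite[Theorem A]{NT} and potential automorphy. It also follows by restriction from \cite{AHTW}, which proves $H^1_f(F',\mathrm{ad}\,\Sym^rV)=0$ for non-CM elliptic curves over CM fields $F'$. Indeed, $W$ is a summand of $\mathrm{ad}\,\Sym^rV$.

\begin{prop}\label{prop:def}
Let $k$ be even, $F$ totally real, and $E/F$ a non-CM curve which is ordinary at all $v\mid\ell$. Then $\kappa\mapsto(\lambda_v|_{\Oc_v^\times})_v$ is an isomorphism from the space of ordinary classes onto $\bigoplus_{v\mid\ell}\mathrm{Hom}(\Oc_v^\times,\Q_\ell)$.
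\end{prop}

\begin{proof}
Suppose that every $\lambda_v$ is unramified. The extension of $\Q_\ell$ by $W^+$ defined by $\kappa$ is then potentially ordinary in the sense of \cite{PR}, hence de Rham. By Lemma \ref{lem:local}, $\kappa$ lies in $H^1_f(F,W)$, which is zero by \eqref{eq:selmer}. So the map is injective.

The target has dimension $[F:\Q]$. Since $W$ and $W(1)$ have no invariants, the Poitou--Tate formula bounds the dimension of the source from below by
$$\sum_{v\mid\ell}\bigl(\dim H^1(F_v,W^+)-\dim H^0(F_v,W)\bigr)-\sum_{v\mid\infty}\dim H^0(F_v,W).$$
We have $H^0(F_v,W)=H^0(F_v,W^+)$ for $v\mid\ell$. So the first sum is at least $(r+1)[F:\Q]$, by the local Euler characteristic formula. Complex conjugation has $r$ eigenvalues $-1$ on $\Sym^{2r}V$, and $r$ is odd. So the second sum is $r[F:\Q]$.
\end{proof}

Let $\sigma:F\to\overline\Q_\ell$ induce the place $v_\sigma$. By the proposition, there is a unique ordinary class $\kappa_\sigma$ with coefficients in $\overline\Q_\ell$ such that
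$$\lambda_{v_\sigma}=-\log\circ\,\sigma+\mathcal L_{v_\sigma}\ord_{v_\sigma},\qquad\lambda_v=\mathcal L_v\ord_v\quad(v\ne v_\sigma)$$
for some constants $\mathcal L_v$. The class and the constants depend only on $E$, $k$ and $\sigma$. Theorem \ref{thm:rec} now gives our main result.

\begin{thm}\label{thm:real}
Keep the assumptions of Proposition \ref{prop:def}. Let $z\in Y(F)$ have elliptic curve $E$, and let $R$ be principal over $L_0\subset F$. Then
$$\sigma\bigl(G_{R,v_\sigma}(z)\bigr)=\sum_{\pf\nmid\ell}\langle\partial_\pf,\kappa_\sigma(\Frob_\pf)\rangle+\sum_{v\mid\ell}\mathcal L_v\ord_v(u_v).$$
The places of potentially multiplicative reduction contribute to neither sum.
\end{thm}

Together with Theorem \ref{thm:tate}, this proves Theorem \ref{thm:B}.

\begin{rmk}\label{rmk:all}
For even $k$ and $N=1$, every CM cycle over $\Q$ is zero. The reason is that each Galois orbit contains a real point, where complex conjugation negates $x_w$. On $Y_0(N)$, non-zero cycles come from Heegner points whose orientation differs from its conjugate.

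To reach every $E/\Q$, let $\mathrm{sgn}$ be the sign character of $\mathrm{GL}_2(\Z/2)$. Take for $\Kc$ the kernel of $\mathrm{sgn}$ if the discriminant $\Delta_E$ is positive, and of $\mathrm{sgn}\cdot(\chi_{-4}\circ\det)$ otherwise. The coarse curve is $y^2=\pm(j-1728)$, and $E$ gives a point over $\Q(\sqrt{|\Delta_E|})$. We have
$$-15^3-1728=-7\cdot27^2,\qquad1728-255^3=-7\cdot1539^2 .$$
So in each case there are two distinct conjugate points over $\Q(\sqrt{-7})$ with complex multiplication by that field. They support a non-zero cycle $R_0$ over $\Q$. If $T$ is a non-zero polynomial in $T_p$ with $p\nmid14$, then $TR_0\neq0$, as one sees on the points of largest conductor.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We only use semistability to know that $E$ has good reduction wherever $\partial_p\neq0$. At such a prime, $y_p=\pi_p-\overline\pi_p$ satisfies $y_p^2=a_p^2-4p\neq0$. It therefore spans the Frobenius invariants of $W=\af$. By Proposition \ref{prop:fac}, $\partial_p=\mu_py_p$. Both vectors are rational endomorphisms of the reduction, so $\mu_p\in\Q$.

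The Hida family is \'etale over weight space at $s=2$. Near that point it carries a representation with traces $a_p(s)$ and determinant $\chi\langle\chi\rangle^{s-2}$, which has an unramified quotient of rank one at $\ell$ (see \cite{Hida} and \cite[\S2]{GS}). Let $\rho_s$ be its twist by $\langle\chi\rangle^{1-s/2}$. The determinant of $\rho_s$ is constant, so $\kappa=\rho_2'\rho_2^{-1}$ is an ordinary cocycle with values in $\af$.

Inertia at $\ell$ acts on the stable line of $\rho_s$ by $\chi\langle\chi\rangle^{s/2-1}$. Hence $\lambda_\ell(u)=-\frac12\log u$ on units. Since $\rho_2(\Frob_p)=\frac12(a_p+y_p)$, we also have
$$\langle y_p,\kappa(\Frob_p)\rangle=\tr\rho_2'(\Frob_p)=a_p'(2)-\tfrac12a_p(2)\log p .$$
Now apply Theorems \ref{thm:rec} and \ref{thm:tate}.
\end{proof}

\subsection{An Example}\label{sec:example}
Let $Y=Y_0(2)$ and $k=2$. Then $j=(t+256)^3/t^2$, and $S_4(\Gamma_0(2))=0$. For each square root $\delta$ of $-7$, let $w$ be the point $t_w=(-47+45\delta)/2$, and let $x_w$ act on the Lie algebra by $\delta$. The sum $R$ of the two terms $[w]\otimes x_w$ is principal over $\Q$. The Fricke involution $t\mapsto4096/t$ sends it to $-R$.

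Put $B=\eta(2\tau)^{16}/\eta(\tau)^8$, so that $(\theta t)^2=t^2(t+64)B$. Let $\vartheta$ be the Maass--Shimura derivative. For $\Phi=g\cdot(t-t_w)^2/(\theta t)^2$, condition \eqref{eq:polar} says that at $t=t_w$
$$\Phi=-\delta,\qquad\frac{t}{\Phi}\frac{d\Phi}{dt}=-\frac{t\,\vartheta(\theta t)}{(\theta t)^2}=-1-\frac{8\delta}{63}.$$
The last value follows from $E_2^*(2\tau_w)=(\frac{1+\delta}2)^{-2}E_2^*(\tau_w)$, where $E_2^*$ is the non-holomorphic Eisenstein series. The form \eqref{eq:g7} satisfies both conditions and vanishes at the cusps, so it is $g_R$.

Let $p>7$ be a prime of good reduction at which $t(z)^2+47t(z)+4096$ has valuation $\nu>0$. Then $z$ meets the point $w$ with $45\delta\equiv2t(z)+47$, with multiplicity $\nu$. Frobenius acts as zero on the Lie algebra. Hence $\mu_p=\nu/\beta_p$, where the integer $\beta_p$ is determined by
$$a_p^2-4p=-7\beta_p^2,\qquad(2t(z)+47)\beta_p\equiv-45a_p\pmod p .$$

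For instance, let $t(z)=1/m$ with $m\in\Z$, and suppose that $p=4096m^2+47m+1$ is prime. Then $m$ is even, and $p$ is the only prime at which $z$ meets $R$. Let $\ell\ge5$ divide $m$, and choose a twist $E$ which is multiplicative at $\ell$ and good at $p$. The proof of Theorem \ref{thm:A} gives
\begin{equation}\label{eq:single}
a_p'(2)=\frac{a_p}{2}\log p+\frac{\beta_p}{2}\sum_{n\ge1}\frac{b(n)}{n^2}q_z^n .
\end{equation}

For \eqref{eq:15}, we compute at the Fricke image $t=-15$ and change the sign. There $t^2+47t+4096=2^5\cdot113$, with $a_2=-1$ and $a_{113}=2$. The rule above also holds at $2$, because $t$ is a unit there and hence a coordinate on the ordinary locus. It gives $\beta_2=1$ and $\beta_{113}=8$.

In this case the Hida family has coefficients in the Iwasawa algebra, so that $a_p(6)\equiv a_p(2)+4a_p'(2)\bmod25$. Its member of weight $6$ comes from $\eta(\tau)^6\eta(3\tau)^6$, whose coefficients at $2$ and $113$ are $-6$ and $10482$. Modulo $25$ we find
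$$a_2'(2)\equiv5,\quad a_{113}'(2)\equiv20,\quad\log2\equiv10,\quad\log113\equiv15,\quad q_z\equiv10 .$$
Both sides of \eqref{eq:15} are then congruent to $5$.

\section{Expansion at a Cusp}\label{sec:cusp}

It remains to prove Theorem \ref{thm:tate}. We pull back to the fine modular curve $Y(M)$, for some multiple $M\ge3$ of $N$. We work over a finite extension $K$ of $L_v$ which contains $\mu_M$. This is harmless, since restriction is injective on cohomology with $\Q_\ell$-coefficients.

\subsection{Kummer Theory on a Disc}
Put $\xi=q^{1/M}$. For $\rho<1$ in $\ell^\Q$, let $A_\rho$ be the ring of analytic functions over $K$ on $|\xi|\le\rho$. CM points have integral $j$-invariant. So the Tate curve, with any level structure, maps $\mathrm{Spec}\,A_\rho[1/\xi]$ to the complement of $Z$. Let $\Pi_\rho$ be the fundamental group of this scheme. It receives a map from the Galois group $\Pi_0$ of $K((\xi))$.

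\begin{lemma}\label{lem:disc}
Let $\gamma:\Pi_\rho\to\Q_\ell(j)$ be a continuous cocycle which vanishes on $\Pi_0$, and let $\rho'<\rho$. If $j\ne1$, then $\gamma$ vanishes on $\Pi_{\rho'}$. If $j=1$, there is $h\in\xi A_{\rho'}$ such that, for large $a$, the restriction of $\ell^a\gamma$ to $\Pi_{\rho'}$ is a Kummer cocycle of $\exp(\ell^ah)$.
\end{lemma}

\begin{proof}
After scaling, $\gamma$ takes values in $\Z_\ell(j)$. As $\Pi_0$ surjects onto $G_K$, the cocycle is determined by its restriction to the geometric fundamental group. It is unramified at $\xi=0$, and discs have trivial Picard group. By Kummer theory, this restriction is given by units $f_n\in A_\rho\otimes\overline K$ with $f_n(0)=1$, such that $f_{n+1}/f_n$ is the $\ell^n$th power of a unit with the same normalization.

Every unit $f$ with $f(0)=1$ satisfies $|f-1|\le\rho'/\rho$ on the smaller disc. The logarithms of such units are therefore uniformly bounded there. Hence $\log f_n$ converges to a series $h$ with coefficients in $\C_\ell$, and the series $h_n=\ell^{-n}(\log f_n-h)$ are uniformly bounded.

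The restriction of a cocycle to the geometric group is Galois invariant. So $G_K$ acts on the coefficients of $h$ through $\chi^{1-j}$. By Tate's theorem, $h=0$ if $j\ne1$, and $h\in\xi A_{\rho'}$ if $j=1$. For some $a$ independent of $n$, we have on the smaller disc
$$f_n^{\ell^a}=\exp(\ell^ah)\cdot\exp(\ell^ah_n)^{\ell^n}.$$
The Kummer cocycle defined by the roots $\exp(\ell^{a-n}h)\in K[[\xi]]$ vanishes on $\Pi_0$. Both claims follow.
\end{proof}

\begin{prop}\label{prop:disc}
For every $\rho<1$, the restriction of $c_R$ to $\Pi_\rho$ lifts to $H^1(\Pi_\rho,W^+(1))$. The lift can be chosen so that its image under $\pr$ is $\ell^{-a}$ times the Kummer class of $\exp(\ell^ah)$, for some $h\in\xi A_\rho$ and large $a$.
\end{prop}

\begin{proof}
We start with a larger radius and shrink it finitely many times. On the Tate curve, $\mathrm{gr}^iW=\Q_\ell(i)$, and the inertia group $I\subset\Pi_0$ acts on $W$ by a single unipotent Jordan block. Thus
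$$H^0(I,W(1))=\Q_\ell(r+1),\qquad H^1(I,W(1))=\Q_\ell(-r).$$
The second group has no $G_K$-invariants. So the restriction of $c_R$ to $\Pi_0$ is inflated from a cocycle $c_\infty:G_K\to\Q_\ell(r+1)$. We view $c_\infty$ as a cocycle on $\Pi_\rho$, and represent $c_R$ by a cocycle $c$ such that $c-c_\infty$ vanishes on $\Pi_0$.

The graded pieces of $(W/W^+)(1)$ are the $\Q_\ell(j)$ with $1-r\le j\le0$. Applying Lemma \ref{lem:disc} to them in turn shows that $c-c_\infty$ takes values in $W^+(1)$. So does $c_\infty$, and $\pr(c_\infty)=0$ because $r\ge1$. The case $j=1$ of the lemma now applies to $\pr(c)$.
\end{proof}

Choose $\rho$ so that the disc contains $z$. Specializing shows that $c_R(z)$ has a lift whose projection is a rational multiple of the class of a unit. Therefore
\begin{equation}\label{eq:Gh}
G_{R,v}(z)=h(q_z^{1/M}).
\end{equation}
It remains to identify $h$.

\subsection{The Differential Equation}
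To a de Rham local system $\mathbb L$ on a smooth algebraic or rigid variety over $K$, one attaches a filtered bundle $D(\mathbb L)$ with a connection satisfying Griffiths transversality. We use the following properties.
\begin{enumerate}
\item[(a)] $D$ is a tensor functor which commutes with pullback and is exact on each $\Fil^i$. It sends $\Wb$ to $\Wc$. See \cite{Scholze,LZ}.
\item[(b)] On an algebraic curve, for local systems with unipotent monodromy at the boundary, exactness and transversality also hold for the canonical logarithmic extension. See \cite[Theorems 3.2.3, 3.2.7, 3.2.12 and Corollary 3.4.21]{DLLZ}.
\item[(c)] On an algebraic curve, the \'etale cohomology of $\mathbb L$ and the de Rham cohomology of $D(\mathbb L)$ are functorially isomorphic over $B_{\dR}$ \cite[Theorem 1.1]{DLLZ}. The isomorphism respects excision and Poincar\'e duality \cite[Theorem 1.1 and \S4.3]{LLZ}, and hence residues.
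\end{enumerate}
For the Kummer extension of a unit $f$, the lift $e_0\in\Fil^0$ of $1$ satisfies $\nabla e_0=df/f$. This fixes the sign in the trivialization of $D(\Q_\ell(1))$, compatibly with our normalization of residues.

\begin{proof}[Proof of Theorem \ref{thm:tate}]
\emph{Step 1: a modular form attached to $\Eb$.} By (a), $\Fil^0D(\Eb)$ is an extension of $\Oc$ by $\Fil^0(\Wc(1))=\Fil^1\Wc$. A local lift $e_0$ of $1$ satisfies $\nabla e_0\in\Fil^0\Wc\otimes\Omega^1$. By Kodaira--Spencer, $\nabla$ induces isomorphisms
$$\Fil^j\Wc/\Fil^{j+1}\Wc\longrightarrow(\Fil^{j-1}\Wc/\Fil^j\Wc)\otimes\Omega^1\qquad(1\le j\le r).$$
After $r$ corrections we obtain a unique lift $e^\flat\in\Fil^0D(\Eb)$ with $\nabla e^\flat\in\Fil^r\Wc\otimes\Omega^1$. By uniqueness it is global. Write $\nabla e^\flat=\omega_{g^\flat}$, where $g^\flat$ is an algebraic form of weight $2k$ on $Y\setminus Z$.

Near a point of $Z$, property (b) lets us choose $e_0$ so that $\nabla e_0$ has at most a simple pole. Each correction raises the order by at most one. So the poles of $g^\flat$ have order at most $k$.

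The classes $c_R$ and $[\omega_{g^\flat}]$ are the images of $1$ under the \'etale and de Rham connecting maps of \eqref{eq:ext}. They therefore correspond under (c), and $\omega_{g^\flat}$ has residue $R$. By Lemma \ref{lem:res}, $g^\flat-g_R$ is holomorphic on $Y$.

\emph{Step 2: its expansion.} On the punctured disc at any cusp, Proposition \ref{prop:disc} gives a subextension $\Eb^+\subset\Eb$ of $\Q_\ell$ by $\Wb^+(1)$. The line $D(V^+)$ is the horizontal line of $H_1^{\dR}$. Hence $D(\Wb^+)$ is spanned by the $\varepsilon_j$ with $j\le0$, and $\pr$ takes the coefficient of $\varepsilon_0$.

It follows that $1$ has a unique lift $e_0\in\Fil^0D(\Eb^+)$. By transversality, $\nabla e_0$ is a multiple of $\varepsilon_0$. Pushing out along $\pr$ gives a Kummer extension, and so $\nabla e_0=\varepsilon_0\,dh$. By \eqref{eq:eps},
$$\nabla_\theta\Bigl(e_0+\sum_{j=1}^r(-1)^j(\theta^jh)\,\varepsilon_j\Bigr)=(-1)^r(\theta^kh)\,\varepsilon_r .$$
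The section in parentheses is therefore $e^\flat$. Comparing with \eqref{eq:omega} gives
\begin{equation}\label{eq:ode}
g^\flat=\theta^kh .
\end{equation}
In particular $g^\flat$ vanishes at every cusp, so $g^\flat-g_R$ is a holomorphic cusp form.

\emph{Step 3: $g^\flat=g_R$.} Recall that $c_R=Tc_0$ and $g_R=Tg_0$. Identify \'etale and de Rham classes by (c). Then
$$[\omega_{g^\flat-g_R}]=T\bigl(c_0-[\omega_{g_0}]\bigr).$$
The class in parentheses has no residues on $Y$, so it lies in $H^1_{\dR}(Y,\Wc(1))\otimes B_{\dR}$. This space is the direct sum of its parabolic and Eisenstein parts. Both are Hecke stable, and $T$ kills the first. The class of the cusp form $g^\flat-g_R$ is thus both parabolic and Eisenstein, hence zero. Cusp forms inject into cohomology, so $g^\flat=g_R$.

Since $h$ has no constant term, \eqref{eq:ode} now gives $h=\sum b(n)n^{-k}q^n$. The theorem follows from \eqref{eq:Gh}.
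\end{proof}

\end{document}
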